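\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[The Pressure of Non-Newtonian Fluids with No Slip]{Integrability of the Pressure for Non-Newtonian Fluids with the No-Slip Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study unsteady flows of incompressible non-Newtonian fluids in a bounded 3D domain with the no-slip condition, for which the existence theory provides the pressure only as a distribution in time. We prove that the pressure of every Leray-Hopf solution is an integrable function up to the boundary, whenever the stress derives from a uniformly convex potential with growth $2\le p<\infty$. This covers the Bingham model, as well as the Ladyzhenskaya and Carreau models with viscosity bounded from below. We also obtain, for all data of finite energy, suitable weak solutions which satisfy the local energy inequality up to the boundary. The earlier results on time regularity by Bul\'{\i}\v{c}ek-Kaplick\'y-Pra\v{z}\'ak \cite{BKP} require $p\ge\frac{11}{5}$.
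\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a bounded $C^2$ domain and $Q_T=\Omega\times(0,T)$. We consider the system
\begin{equation}\label{GNS}
\left\{
\begin{array}{ll}
\partial_tu+u\cdot\nabla u-\dv S+\nabla\pi=f,\quad \dv u=0 & \text{in } Q_T,\\
S\in\partial\Psi(Du) & \text{in } Q_T,\\
u=0 & \text{on } \partial\Omega\times(0,T),
\end{array}
\right.
\end{equation}
with $u(\cdot,0)=u_0$. The unknowns are the velocity $u$, the viscous stress $S$ and the pressure $\pi$, and $Du$ is the symmetric part of $\nabla u$. The potential $\Psi\ge0$ is defined on symmetric matrices, $\Psi(0)=0$, and $\partial\Psi$ is its subdifferential. We assume that, for some $\nu,c_0,c_1>0$ and $2\le p<\infty$,
\begin{equation}\label{Psi}
\Psi(D)-\nu|D|^2\ \text{ is convex},\qquad c_0|D|^p-c_1\le\Psi(D)\le c_1(1+|D|^p).
\end{equation}
No differentiability of $\Psi$ is required. The Bingham fluid corresponds to $\Psi=\nu|D|^2+\nu_1|D|$ and $p=2$. The laws of Ladyzhenskaya and Carreau,
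\[
S=\big(2\nu+\nu_1|Du|^{q-2}\big)Du,\qquad S=\big(2\nu+\nu_1(1+|Du|^2)^{\frac{q-2}{2}}\big)Du,
\]
satisfy \eqref{Psi} for all $\nu_1>0$ and $q>1$, with $p=\max\{2,q\}$.

For stresses with growth exponent $p$, global weak solutions were constructed by Ladyzhenskaya \cite{Lad} and Lions \cite{Lions} when $p\ge\frac{11}5$. For smooth potentials, M\'alek-Ne\v{c}as-R\r{u}\v{z}i\v{c}ka \cite{MNR} reached $p\ge2$, and their solutions are strong when $p\ge\frac94$. Wolf \cite{Wolf} lowered the exponent to $p>\frac85$, and Diening-R\r{u}\v{z}i\v{c}ka-Wolf \cite{DRW} to $p>\frac65$. For Bingham fluids and other multivalued laws, see \cite{DL,BMR20}. In \cite{Wolf,DRW} the pressure has the form
\begin{equation}\label{wolf}
\pi=\pi_0+\partial_t\pi_h,
\end{equation}
where $\pi_0$ is integrable, while $\pi_h$ is harmonic in $x$ and is not known to have an integrable time derivative.

For the Navier-Stokes equations, Sohr-von Wahl \cite{SvW} showed that $\pi$ is a function by using maximal regularity of the Stokes system. This method does not extend to \eqref{GNS}. The nonlinear part of the stress would enter as a force in divergence form, and for such forces the Stokes pressure under the no-slip condition need not be a function; see Simon \cite{Simon} and Koch-Solonnikov \cite{KS}. The difficulty disappears under Navier's slip condition. In that case an integrable pressure was obtained by Bul\'{\i}\v{c}ek-M\'alek-Rajagopal \cite{BMR07} and by Bul\'{\i}\v{c}ek-Gwiazda-M\'alek-\'Swierczewska-Gwiazda \cite{BGMS}, and slip is often imposed for this reason. Under the no-slip condition, additional time regularity was proved in \cite{BEKP} for $p>\frac{11}5$ and in \cite{BKP} for $p\ge\frac{11}5$, which is the range where $u$ is an admissible test function. To our knowledge, the following question has remained open below this exponent, even for smooth potentials with $p=2$.

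{\it Do weak solutions of \eqref{GNS} with the no-slip condition have an integrable pressure?}

We answer it for all laws satisfying \eqref{Psi}. Let $H$ be the closure in $L^2(\Omega)$ of the smooth solenoidal fields with compact support, and let $V=\{v\in W^{1,p}_0(\Omega):\dv v=0\}$. We write $(\cdot,\cdot)$ for the integral over $\Omega$ of a scalar product, and $p'=\frac p{p-1}$.

\begin{Definition}\label{def}
A pair $(u,S)$ is a Leray-Hopf solution of \eqref{GNS} if

(i) $u\in C_w([0,T];H)\cap L^p(0,T;V)$, $u(0)=u_0$, $S\in L^{p'}(Q_T)$, and $S\in\partial\Psi(Du)$ a.e.;

(ii) for every $\psi\in V$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{weak}
\frac{d}{dt}(u,\psi)+(S,D\psi)+(u\cdot\nabla u,\psi)=(f,\psi);
\end{equation}

(iii) for $s=0$ and for a.e. $s\in(0,T)$,
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2+\int_s^t(S,Du)\,d\tau\le\frac12\|u(s)\|_2^2+\int_s^t(f,u)\,d\tau\quad\text{for all } t\in[s,T].
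\end{equation}
\end{Definition}

Our main results are the following two theorems.

\begin{Theorem}\label{main}
Assume \eqref{Psi}, and let $u_0\in H$ and $f\in W^{1,2}(0,T;L^2(\Omega))$. Then every Leray-Hopf solution satisfies $\partial_tu\in L^1(0,T;W^{-1,p'}(\Omega))$. There is a function $\pi$, with zero mean over $\Omega$, such that the momentum equation in \eqref{GNS} holds in the sense of distributions and
\[
\int_0^T\|\pi(t)\|_{L^{p'}(\Omega)}\,dt\le C\int_0^T\big(1+\|\nabla u\|_{L^p(\Omega)}^p\big)\,dt .
\]
\end{Theorem}

\begin{Theorem}\label{suitable}
Under the same assumptions, there exists a Leray-Hopf solution which is suitable up to the boundary. Namely, $\pi u\in L^1(\Omega\times(s,T))$ for all $s>0$, and
\begin{equation}\label{LEI}
\int_{Q_T}\phi\,S:Du\le\int_{Q_T}\Big[\frac{|u|^2}2\partial_t\phi+\Big(\frac{|u|^2}2u+\pi u-Su\Big)\cdot\nabla\phi+\phi\,f\cdot u\Big]
\end{equation}
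for every non-negative $\phi\in C^1_c(\overline\Omega\times(0,T))$.
\end{Theorem}

\begin{Remark}
The space $W^{-1,p'}(\Omega)$ is the dual of all of $W^{1,p}_0(\Omega)$, whereas \eqref{weak} controls $\partial_tu$ only on solenoidal fields. Theorem \ref{main} shows that the term $\partial_t\pi_h$ in \eqref{wolf} is a function. Theorem \ref{suitable} extends the existence theorem of Caffarelli-Kohn-Nirenberg \cite{CKN} to \eqref{GNS}.
\end{Remark}

\begin{Remark}
The condition $\nu>0$ is essential in our proof. We do not settle the question for shear-thinning laws with growth $p<2$, or for a viscosity depending on the temperature.
\end{Remark}

The idea is to estimate $\partial_tu$ in a boundary layer whose width is adapted, at each time, to the life span of a strong solution. The resulting bounds are summable over the intervals of regularity, as in the estimates of Foias-Guillop\'e-Temam \cite{FGT}. A separate argument shows that the singular times contribute nothing. No second derivative in space is used.

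Section 2 contains the boundary layer decomposition and the lemmas on strong solutions. The estimate of $\partial_tu$ is proved in Section 3, and the two theorems in Section 4.

Constants $C$ depend only on $\Omega$, $T$, $f$ and the constants in \eqref{Psi}. We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$.

\section{Preliminaries: boundary layers and strong solutions}

\subsection{A boundary layer decomposition}

We use the Bogovski\u{\i} operator $\B$ (see \cite[Theorem 10.11]{FN} or \cite[Section III.3]{Galdi}). It is linear and acts on functions $g$ with zero mean. For $1<q,r<\infty$, it satisfies $\B g\in W^{1,q}_0(\Omega)$, $\dv\B g=g$, and
\begin{equation}\label{bog}
\|\B g\|_{1,q}\le C_q\|g\|_q,\qquad \|\B\dv k\|_r\le C_r\|k\|_r .
\end{equation}
The second estimate holds for $k\in L^r\cap W^{1,q}$ with $k\cdot n=0$ on $\partial\Omega$.

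Let $P$ be the orthogonal projection of $L^2$ onto $H$. For $\varphi\in W^{1,q}_0$ and $q\ge2$ we have $P\varphi=\varphi-\nabla\theta$, where $\Delta\theta=\dv\varphi$ and $\partial_n\theta=0$. The $W^{2,q}$ estimate for the Neumann problem gives
\begin{equation}\label{helm}
\|P\varphi\|_{1,q}\le C_q\|\varphi\|_{1,q}.
\end{equation}
The field $P\varphi$ is tangent to $\partial\Omega$, but in general it does not vanish there.

Put $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$ and
\[
N(w)=\|w\|_3+\sup_{0<\delta\le1}\delta^{-\frac1p}\|w\|_{L^p(\Omega_\delta)} .
\]
Applying the trace inequality $\|g\|_{L^1(\Omega_\delta)}\le C\delta\|g\|_{1,1}$ to $g=|w|^p$, we find
\begin{equation}\label{N}
N(w)\le C\|w\|_{1,p},\qquad N(w)\le\|w\|_3+C\|w\|_{2p-2}^{1/p'}\|w\|_{1,2}^{1/p}.
\end{equation}
The next lemma uses a boundary corrector of the type employed by Kato \cite{Kato} for the inviscid limit.

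\begin{Lemma}\label{layer}
Let $w\in H\cap W^{1,p}(\Omega)$ and $A\ge1$. Then $w=w_1+w_2$, where $w_1\in V$ and
\[
\|\nabla w_1\|_p\le C\|w\|_{1,p}+CA\,N(w),\quad \|w_1\|_3\le CN(w),\quad \|w_2\|_2\le CA^{-\frac{p'}2}N(w).
\]
\end{Lemma}

\begin{proof}
Take $\delta=A^{-p'}$ and $\zeta=(1-d/\delta)_+$, and set
\[
w_2=\zeta w-\B\dv(\zeta w),\qquad w_1=(1-\zeta)w+\B\dv(\zeta w).
\]
Then $w_1\in V$. We have $\|\zeta w\|_3\le N(w)$ and
\[
\|\nabla(\zeta w)\|_p\le\|\nabla w\|_p+\delta^{-\frac1{p'}}N(w),\qquad
\|\zeta w\|_2\le|\Omega_\delta|^{\frac12-\frac1p}\|w\|_{L^p(\Omega_\delta)}\le C\delta^{\frac12}N(w).
\]
Since $\zeta w\cdot n=0$ on $\partial\Omega$, the three estimates follow from \eqref{bog}.
\end{proof}

\subsection{Strong solutions}

For Theorem \ref{suitable} we need estimates which are uniform along an approximation. Let $J$ be either the identity or the orthogonal projection $J_m$ onto the first $m$ eigenfunctions of the Stokes operator. It does not increase $\|v\|_2$ or $\|\nabla v\|_2$. Put $b(u,v,w)=(Ju\cdot\nabla v,w)$. For $u,v\in V$ and $w\in W^{1,2}_0$,
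\begin{equation}\label{b}
b(u,v,v)=0,\quad |b(u,v,w)|\le C\|\nabla u\|_2\|\nabla v\|_2\|w\|_3,\quad \|w\|_3\le C\|w\|_2^{\frac12}\|\nabla w\|_2^{\frac12}.
\end{equation}
Until the end of Section 4.1, the convective term in \eqref{weak} is replaced by $b(u,u,\psi)$, and all constants are independent of $J$.

By \eqref{Psi}, if $S\in\partial\Psi(D)$ and $S'\in\partial\Psi(D')$, then
\begin{equation}\label{mono}
|S|\le C(1+|D|)^{p-1},\quad S:D\ge\Psi(D),\quad (S-S'):(D-D')\ge2\nu|D-D'|^2 .
\end{equation}
For $v\in V$ we have $2\|Dv\|_2^2=\|\nabla v\|_2^2$ and Korn's inequality $\|\nabla v\|_p\le C\|Dv\|_p$. We write
\[
a(v)=1+\|\nabla v\|_p,\qquad \mathcal{X}(I)=L^\infty(I;V)\cap W^{1,2}(I;H),
\]
where $I$ is a compact interval. If $v\in\mathcal X(I)$ satisfies \eqref{weak} with some $S\in L^{p'}$, then $v$ is an admissible test function. Hence \eqref{energy} holds on $I$ with equality.

Let $\Psi_n$ be the convolution of $\Psi$ with an even mollifier of radius $\frac1n$. Then $\Psi\le\Psi_n\le C(1+|D|^p)$, $\Psi_n\to\Psi$ pointwise, and $\nabla^2\Psi_n\ge2\nu$. We shall use Minty's argument in the following form.

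\begin{Lemma}\label{minty}
Let $v_n\to v$ weakly-$*$ in $\mathcal X(I)$ and $S_n\rightharpoonup S$ in $L^{p'}(\Omega\times I)$, where $S_n=\nabla\Psi_n(Dv_n)$ or $S_n\in\partial\Psi(Dv_n)$. If $(v_n,S_n)$ and $(v,S)$ satisfy the energy equality on $I$, then $S\in\partial\Psi(Dv)$ a.e.
\end{Lemma}

\begin{proof}
By the Arzel\`a-Ascoli theorem, $v_n\to v$ in $C(I;H)$. The energy equalities then give $\iint S_n:Dv_n\to\iint S:Dv$. In both cases we have, for every symmetric $E\in L^p(\Omega\times I)$,
\[
\iint\Psi_n(E)\ge\iint\Psi(Dv_n)+\iint S_n:(E-Dv_n).
\]
Letting $n\to\infty$ and using weak lower semicontinuity, we get $\iint\Psi(E)\ge\iint\Psi(Dv)+\iint S:(E-Dv)$. This is equivalent to the assertion.
\end{proof}

The proof of the next lemma differentiates the equation in time, following Kiselev-Ladyzhenskaya \cite{KL}. A weight in time removes any assumption on the initial acceleration.

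\begin{Lemma}\label{local}
There is $\varepsilon_0>0$ with the following property. Let $s\in[0,T)$, $v_0\in V$, $A\ge a(v_0)$ and $I=[s,s+\varepsilon_0A^{-4}]\cap[0,T]$. Then \eqref{weak} has a solution $v\in\mathcal X(I)$, with stress in $\partial\Psi(Dv)$, such that $v(s)=v_0$ and
\begin{equation}\label{strong}
\sup_Ia(v)\le CA,\qquad\int_I\|\partial_tv\|_2^2\,dt\le CA^p .
\end{equation}
\end{Lemma}

\begin{proof}
We may take $s=0$. Consider Galerkin approximations with potentials $\Psi_n$, built from smooth solenoidal fields with compact support, whose initial values converge to $v_0$ in $V$. They exist on $[0,T]$ by the energy equality, and they are $W^{2,2}$ in time. Dropping the index $n$, put
\[
a=a(v),\qquad y=1+\int_\Omega\Psi_n(Dv),\qquad z=\|\partial_tv\|_2^2,\qquad W=\|\nabla\partial_tv\|_2^2 .
\]
Then $C^{-1}a^p\le y\le Ca^p$. Testing the equation with $\partial_tv$ and using \eqref{b}, we get
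\[
y'+z\le Ca^2z^{\frac14}W^{\frac14}.
\]
Differentiating the equation in time and testing with $\partial_tv$, we get
\[
\tfrac12z'+\nu W\le-b(\partial_tv,v,\partial_tv)+(\partial_tf,\partial_tv)\le Ca\,z^{\frac14}W^{\frac34}+C\|\partial_tf\|_2W^{\frac12}.
\]
Thus $z'+\nu W\le Ca^4z+C\|\partial_tf\|_2^2$. The function $X=3y+tz$ therefore satisfies
\[
X'+2z+\nu tW\le Ca^2t^{-\frac14}z^{\frac14}(tW)^{\frac14}+Ca^4tz+Ct\|\partial_tf\|_2^2,
\]
and Young's inequality gives
\begin{equation}\label{X}
X'+z\le Ca^4\big(t^{-\frac12}+X\big)+Ct\|\partial_tf\|_2^2 .
\end{equation}

For large $n$ we have $X(0)\le C_1A^p$, with a constant $C_1\ge1$. As long as $X\le2C_1A^p$ and $t\le\varepsilon_0A^{-4}$, we have $a\le CA$. The integral of the right side of \eqref{X} is then at most
\[
C\big(\varepsilon_0^{1/2}A^2+\varepsilon_0A^p+\varepsilon_0\big)\le\tfrac12C_1A^p,
\]
provided $\varepsilon_0$ is small. By continuity, $X\le2C_1A^p$ on $I$, and \eqref{strong} holds for the approximations. A subsequence converges weakly-$*$ in $\mathcal X(I)$ and strongly in $C(I;H)$ to a solution of \eqref{weak}. Lemma \ref{minty} identifies its stress.
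\end{proof}

Given a Leray-Hopf solution, we call $s$ an {\it admissible time} if $u(s)\in V$ and \eqref{energy} holds. Almost every time is admissible. The following lemma is the classical weak-strong uniqueness argument, which goes back to Leray \cite{Leray}.

\begin{Lemma}\label{ws}
Let $s$ be an admissible time of a Leray-Hopf solution $(u,S)$, and let $A\ge a(u(s))$. Then $u$ satisfies \eqref{strong} on $I=[s,s+\varepsilon_0A^{-4}]\cap[0,T]$.
\end{Lemma}

\begin{proof}
Let $v$ be given by Lemma \ref{local} with $v_0=u(s)$, and put $w=u-v$. Since $u\in W^{1,1}(I;V')\cap L^\infty(I;H)$ and $v\in\mathcal X(I)$, each solution can be used as a test function in the equation of the other. We combine the resulting identity for $(u,v)$ with \eqref{energy}, the energy equality for $v$, and \eqref{mono}. This gives
\[
\frac12\|w(t)\|_2^2+\nu\int_s^t\|\nabla w\|_2^2\le-\int_s^tb(w,v,w)\le CA\int_s^t\|w\|_2^{\frac12}\|\nabla w\|_2^{\frac32}.
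\]
By the inequalities of Young and Gronwall, $w=0$.
\end{proof}

\section{An estimate for the time derivative}

In this section $(u,S)$ is a Leray-Hopf solution, $a(t)=a(u(t))$, and $K=\int_0^Ta^p\,dt$. Note that $K\ge T$.

\begin{Proposition}\label{key}
We have $\partial_tu\in L^1(0,T;W^{-1,p'}(\Omega))$. Moreover, there is a function $c\ge0$ with $\int_0^Tc\,dt\le CK$ such that, for a.e. $t$ and all $\varphi\in W^{1,p}_0(\Omega)$,
\begin{equation}\label{keyest}
|\langle\partial_tu(t),\varphi\rangle|\le Ca(t)^{p-1}\|\varphi\|_{1,p}+c(t)N(P\varphi).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{weak}, \eqref{b} and \eqref{mono}, for a.e. $t$ and all $\psi\in V$,
\begin{equation}\label{dual}
\Big|\frac d{dt}(u,\psi)\Big|\le Ca^{p-1}\|\nabla\psi\|_p+Ca^2\|\psi\|_3 .
\end{equation}
We pass from solenoidal to arbitrary test functions in three steps.

\medskip
{\bf Step I: \underline{Good and bad intervals}.}
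Put $\kappa=p+p'=pp'$, so that $\kappa\ge4$. For $h=2^{-k}T$, $k\ge0$, define $A_h$ by
\begin{equation}\label{Ah}
hA_h^{\kappa}=\varepsilon_0/2 .
\end{equation}
Let $I$ be a dyadic subinterval of $[0,T]$ of length $h$. We call $I$ {\it good} if it has a left neighbour $I^-\subset[0,T]$ of the same length, and $a(s)\le A_h$ at some admissible time $s\in I^-$. Otherwise we call $I$ {\it bad}.

If $I$ is good, then $A_h\ge1$, and so $\varepsilon_0A_h^{-4}\ge2h$. By Lemma \ref{ws}, $u\in\mathcal X(I)$ and
\begin{equation}\label{good}
\sup_Ia\le CA_h,\qquad\int_I\|\partial_tu\|_2^2\,dt\le CA_h^p .
\end{equation}

If $I$ is bad, then either $I=[0,h]$, or $a>A_h$ a.e. on $I^-$. By \eqref{Ah}, $hA_h^p=Ch^{1/p}$, and the numbers $A_h$ form a geometric sequence. Summing over the bad intervals of all lengths, we obtain
\begin{equation}\label{bad}
\sum_{I\ {\rm bad}}|I|A_{|I|}^p\le C\sum_hh^{\frac1p}+\int_0^T\sum_{h:\,A_h<a(s)}A_h^p\,ds\le CK .
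\end{equation}
Let $B_h$ be the union of the bad intervals of length $h$. Since the series in \eqref{bad} converges,
\begin{equation}\label{Bh}
(1+A_h^p)|B_h|\to0\qquad\text{as } h\to0 .
\end{equation}
In particular, the maximal good intervals cover almost all of $[0,T]$. Each of them has a bad parent, so that
\begin{equation}\label{maxgood}
\sum_{I\ {\rm maximal\ good}}|I|A_{|I|}^p\le CK .
\end{equation}

\medskip
{\bf Step II: \underline{Estimate on the good intervals}.}
Let $g(t)\in H$ be the pointwise time derivative of $u$ on the good intervals. It is defined for a.e. $t\in(0,T)$.

Let $I$ be a maximal good interval of length $h$, and let $\varphi\in W^{1,p}_0$. Decompose $P\varphi=w_1+w_2$ by Lemma \ref{layer}, with $A=A_h$. Since $g(t)\in H$, we have $(g,\varphi)=(g,w_1)+(g,w_2)$. We apply \eqref{dual} to the first term and the Cauchy-Schwarz inequality to the second. Using \eqref{good} and $p\ge2$, we find
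\[
|(g(t),\varphi)|\le Ca(t)^{p-1}\|\varphi\|_{1,p}+c(t)N(P\varphi)\qquad\text{for a.e. } t\in I,
\]
where $c(t)=CA_h^p+CA_h^{-p'/2}\|g(t)\|_2$. By \eqref{good} and \eqref{Ah},
\[
\int_Ic\,dt\le ChA_h^p+CA_h^{-\frac{p'}2}(hA_h^p)^{\frac12}=ChA_h^p\big(1+(hA_h^\kappa)^{-\frac12}\big)\le ChA_h^p .
\]
Now \eqref{maxgood} gives $\int_0^Tc\,dt\le CK$. Thus $g$ satisfies \eqref{keyest}, and $g\in L^1(0,T;W^{-1,p'})$ by \eqref{helm} and \eqref{N}.

\medskip
{\bf Step III: \underline{The singular times do not contribute}.}
It remains to show that $g$ is the distributional derivative of $u$ on all of $(0,T)$. Let $k_h=h^{-2}\mathbf 1_{[0,h]}*\mathbf 1_{[0,h]}$. For $2h<t<T$,
\[
\partial_t(k_h*u)(t)=\frac vh,\qquad v=\frac1h\int_{t-h}^t\big(u(s)-u(s-h)\big)\,ds .
\]
Fix $t$, and put
\[
A=A(t)=1+A_h+\Big(\frac1h\int_{t-2h}^ta^p\,ds\Big)^{\frac1p}.
\]
Then $v\in V$, $\|\nabla v\|_p\le CA$ and $hA^\kappa\ge\varepsilon_0/2$. Integrating \eqref{dual}, we have
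\begin{equation}\label{vdual}
|(v,\psi)|\le Ch\big(A^{p-1}\|\nabla\psi\|_p+A^2\|\psi\|_3\big),\qquad\psi\in V .
\end{equation}
The choice $\psi=v$ gives $\|v\|_2^2\le ChA^p+ChA^{5/2}\|v\|_2^{1/2}$. Hence
\[
\|v\|_2\le C(hA^p)^{\frac12}+C(hA^{\frac52})^{\frac23}.
\]
Since $4p+p'=3p+\kappa\ge10$, it follows that
\[
A^{-\frac{p'}2}\|v\|_2\le ChA^p\Big((hA^\kappa)^{-\frac12}+(hA^\kappa)^{-\frac13}A^{\frac{10-4p-p'}6}\Big)\le ChA^p .
\]
Given $\varphi\in W^{1,p}_0$, decompose $P\varphi$ by Lemma \ref{layer} with this value of $A$. The last estimate and \eqref{vdual} yield $|(v,\varphi)|\le ChA^p\|\varphi\|_{1,p}$, that is,
\begin{equation}\label{window}
\|\partial_t(k_h*u)(t)\|_{W^{-1,p'}}\le CA(t)^p .
\end{equation}

If $(t-2h,t)$ does not meet $B_h$, then it is covered by good intervals of length $h$, and $\partial_t(k_h*u)(t)=(k_h*g)(t)$. For the other values of $t$, the interval $[t-2h,t]$ lies in the closed $2h$-neighbourhood $B_h^*$ of $B_h$ in $[0,T]$. This set has measure at most $5|B_h|$. By \eqref{window} and Fubini's theorem,
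\[
\int_{2h}^T\|\partial_t(k_h*u)-k_h*g\|_{W^{-1,p'}}\,dt\le C(1+A_h^p)|B_h|+C\int_{B_h^*}\big(a^p+\|g\|_{W^{-1,p'}}\big)\,dt .
\]
The right side tends to zero by \eqref{Bh}. Letting $h\to0$, we conclude that $\partial_tu=g$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{suitable}}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{key},
\[
F=\partial_tu-\dv S+Ju\cdot\nabla u-f\in L^1(0,T;W^{-1,p'}(\Omega)).
\]
By \eqref{weak}, $F(t)$ vanishes on $V$ for a.e. $t$. Define $\pi(t)\in L^{p'}(\Omega)$, with zero mean, by
\begin{equation}\label{pidef}
(\pi(t),g)=\langle F(t),\B g\rangle\qquad\text{for all } g\in L^p(\Omega)\text{ with zero mean}.
\end{equation}
If $\varphi\in W^{1,p}_0$, then $\varphi-\B\dv\varphi\in V$. Hence $\langle F,\varphi\rangle=(\pi,\dv\varphi)$, which means that $F+\nabla\pi=0$.

Put $|g|_*=N(P\B g)+\|\B g\|_3$. By \eqref{keyest} and \eqref{bog},
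\begin{equation}\label{piest}
|(\pi(t),g)|\le Ca(t)^{p-1}\|g\|_p+\tilde c(t)|g|_*,\qquad\int_0^T\tilde c\,dt\le CK,
\end{equation}
where $\tilde c=c+Ca^2$. Since $|g|_*\le C\|g\|_p$, we obtain $\int_0^T\|\pi\|_{p'}\,dt\le CK$. Taking for $J$ the identity proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{suitable}}

We take $J=J_m$ and let $m\to\infty$.

\medskip
{\bf Step I: \underline{The approximate solutions}.}
Fix $m$. Consider Galerkin approximations $v$ as in Lemma \ref{local}, now starting from the orthogonal projections of $u_0$ in $H$. By the energy equality, they are bounded in $L^\infty(0,T;H)\cap L^p(0,T;V)$, uniformly in $m$. Testing with $t\partial_tv$ gives
\begin{equation}\label{weighted}
\sup_{0<t<T}t\,a(v)^p+\int_0^Tt\|\partial_tv\|_2^2\,dt\le C\int_0^T\big(a(v)^p+\|J_mv\cdot\nabla v\|_2^2\big)\,dt .
\end{equation}
The right side is bounded for fixed $m$, because $\|J_mv\|_\infty\le C_m\|v\|_2$.

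We pass to the limit, using Lemma \ref{minty} on $[s,T]$ for each $s>0$. This gives a solution $(u_m,S_m)$ with $u_m\in\mathcal X([s,T])$, which satisfies the energy equality on $[s,T]$. The Galerkin energy equality also gives $\limsup_{s\to0}\|u_m(s)\|_2\le\|u_0\|_2$. Thus $(u_m,S_m)$ is a Leray-Hopf solution for $J=J_m$. Its pressure $\pi_m$ satisfies \eqref{piest}, with $K$ bounded independently of $m$.

Since $u_m\in\mathcal X([s,T])$, we may test the momentum equation with $\phi u_m$. We get
\begin{equation}\label{LEm}
\begin{split}
\int_{Q_T}\phi\,S_m:Du_m=\int_{Q_T}\Big[&\frac{|u_m|^2}2\partial_t\phi+\phi\,f\cdot u_m\\
&+\Big(\frac{|u_m|^2}2J_mu_m+\pi_mu_m-S_mu_m\Big)\cdot\nabla\phi\Big].
\end{split}
\end{equation}

\medskip
{\bf Step II: \underline{The limit is a Leray-Hopf solution}.}
The terms $J_mu_m\cdot\nabla u_m$ are bounded in $L^{4/3}(0,T;L^{6/5})$. Hence $\partial_tu_m$ is bounded in $L^r(0,T;V')$ for some $r>1$. Also, $u_m$ is bounded in $L^{5p/3}(Q_T)$, and $J_mu_m$ in $L^{10/3}(Q_T)$. By the Aubin-Lions lemma, along a subsequence,
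\begin{gather*}
u_m\to u\quad\text{in } C_w([0,T];H),\ \text{ in } L^3(Q_T)\cap L^p(Q_T),\ \text{ and in } H\text{ for a.e. } t,\\
J_mu_m\to u\ \text{ in } L^3(Q_T),\qquad Du_m\rightharpoonup Du\ \text{ in } L^p(Q_T),\qquad S_m\rightharpoonup S\ \text{ in } L^{p'}(Q_T).
\end{gather*}
The convective terms converge weakly in $L^{4/3}(0,T;L^{6/5})$ to $u\cdot\nabla u$, so $(u,S)$ satisfies \eqref{weak}.

By Fatou's lemma, $\liminf_ma(u_m(s))<\infty$ for a.e. $s$. For such $s$, Lemma \ref{ws} shows that a subsequence of $u_m$ is bounded in $\mathcal X([s,s+\tau])$ for some $\tau>0$. By Lemma \ref{minty}, $S\in\partial\Psi(Du)$ a.e. in $\Omega\times(s,s+\tau)$. The Lebesgue density theorem then shows that this inclusion holds a.e. in $Q_T$.

Consequently $(S_m-S):(Du_m-Du)\ge0$. For every bounded $\phi\ge0$, this implies
\begin{equation}\label{lsc}
\int_{Q_T}\phi\,S:Du\le\liminf_{m\to\infty}\int_{Q_T}\phi\,S_m:Du_m .
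\end{equation}
Hence \eqref{energy} passes to the limit for $s=0$ and for a.e. $s$, and $(u,S)$ is a Leray-Hopf solution. Let $\pi$ be its pressure.

\medskip
{\bf Step III: \underline{Convergence of the pressure term}.}
Put $G_m=u_m\cdot\nabla\phi$ and $G=u\cdot\nabla\phi$. These functions have zero mean over $\Omega$. In view of \eqref{LEm}, \eqref{lsc} and the convergences above, \eqref{LEI} will follow from
\begin{equation}\label{flux}
\int_0^T(\pi_m,G_m)\,dt\to\int_0^T(\pi,G)\,dt .
\end{equation}
Let $\Gamma\in C^1_c((0,T);L^p(\Omega))$ have zero mean over $\Omega$. Using \eqref{pidef} and integrating by parts in time, we see that
\begin{equation}\label{smooth}
\int_0^T(\pi_m,\Gamma)\,dt\to\int_0^T(\pi,\Gamma)\,dt .
\end{equation}

{\bf \underline{Case of $p\ge4$}.} Here $\|J_mv\cdot\nabla v\|_2^2\le Ca(v)^4\le Ca(v)^p$, so \eqref{weighted} is uniform in $m$. By \eqref{pidef}, $\pi_m$ is bounded in $L^{p'}(\Omega\times(s,T))$ for each $s>0$. By \eqref{smooth}, it converges weakly there to $\pi$. Since $G_m\to G$ in $L^p(Q_T)$, we obtain \eqref{flux} and the integrability of $\pi u$.

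{\bf \underline{Case of $2\le p<4$}.} The space $W^{1,2}(\Omega)$ embeds compactly into $L^3$ and into $L^{2p-2}$. By \eqref{bog}, \eqref{helm} and \eqref{N}, we have $|g|_*\le C\|g\|_2$, and $|g_j|_*\to0$ whenever $g_j\rightharpoonup0$ in $L^2(\Omega)$.

Take for $g$ in \eqref{piest} the function $|u|\operatorname{sign}\pi$ minus its mean. This gives $\pi u\in L^1(Q_T)$.

Now put
\[
|||\Gamma|||=\|\Gamma\|_{L^p(Q_T)}+\sup_{0<t<T}|\Gamma(t)|_* .
\]
By \eqref{piest}, the functionals $\Gamma\mapsto\int_0^T(\pi_m,\Gamma)\,dt$ and $\Gamma\mapsto\int_0^T(\pi,\Gamma)\,dt$ are bounded with respect to this norm, uniformly in $m$. Since $u_m\to u$ in $C_w([0,T];H)$, we have $G_m(t_m)-G(t_m)\rightharpoonup0$ in $L^2(\Omega)$ for every sequence of times $t_m$. Therefore $|||G_m-G|||\to0$. In the same way, the weak continuity of $u$ shows that the mollifications $G^\eta$ of $G$ in time satisfy $|||G^\eta-G|||\to0$. We apply \eqref{smooth} with $\Gamma=G^\eta$ and then let $\eta\to0$. This proves \eqref{flux}, and Theorem \ref{suitable} follows. \qed

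\end{document}
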